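\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}

\def\Z{\mathbb{Z}}
\def\ZN{\mathbb{Z}_{N}}
\def\Ta{{\rm (T1)}}
\def\Tb{{\rm (T2)}}

\title{A short proof of Fuglede's conjecture on cyclic groups $\Z_{pqr}$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Shi proved that a subset of $\Z_{pqr}$, with $p,q,r$ distinct primes, is spectral if and only if it tiles, if and only if it satisfies the Coven--Meyerowitz conditions. Tan and Zhang recently extended this to all square-free orders. We give a short self-contained proof, valid for every square-free order, whose main step is a single application of Parseval's identity.
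\end{abstract}

\section{Introduction}
Consider a Borel set $\Omega$ of positive finite Haar measure in a locally compact abelian group $G$. It is called \emph{spectral} when some family of characters of $G$ restricts to an orthogonal basis of $L^2(\Omega)$. It is called a \emph{tile} when some family of its translates partitions $G$ up to a null set. The following statement was proposed by Fuglede \cite{f} for $G=\mathbb{R}^d$.

\begin{conjecture}
The spectral sets of $G$ are exactly its tiles.
\end{conjecture}

\noindent The first counterexample, in $\mathbb{R}^5$, is due to Tao \cite{t}. Both directions fail for $d\ge3$ \cite{km,fmm} and, by a recent preprint \cite{z2}, for $d=2$. The problem on the real line reduces to the cyclic groups $\ZN=\Z/N\Z$ \cite{dl,fs}. There the conjecture has been proved for the orders $p^n$ \cite{l}, $p^nq$ \cite{mk}, $pqr$ \cite{shi}, $pqrs$ \cite{kmsv} and $p^nqr$ \cite{z1}, among others. Preprints of 2026 treat square-free orders with rapidly growing prime factors \cite{so}, all square-free orders \cite{tz}, and the orders $p^aq^b$ \cite{sw}.

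To a set $A\subset\ZN$ we attach its \emph{mask polynomial} $A(X)=\sum_{a\in A}X^a$. Write $\Phi_n$ for the $n$-th cyclotomic polynomial, and $S_A$ for the set of prime powers $s>1$ dividing $N$ such that $\Phi_s(X)\mid A(X)$. The conditions of Coven and Meyerowitz \cite{cm} are:
\begin{itemize}
\item[\Ta] $\sharp A=\prod_{s\in S_A}\Phi_s(1)$;
\item[\Tb] $\Phi_{s_1\cdots s_k}(X)\mid A(X)$ for all $s_1,\dots,s_k\in S_A$ that are powers of distinct primes.
\end{itemize}

We prove the following theorem. For $N=pqr$, the equivalence of its first three statements is the main theorem of Shi \cite{shi}.

\begin{theorem}\label{main}
Let $N$ be square-free, and let $A\subset\ZN$ have $m\ge1$ elements. The four statements below are equivalent.
\begin{itemize}
\item[(1)] Conditions $\Ta$ and $\Tb$ hold for $A$.
\item[(2)] $A$ is spectral.
\item[(3)] $A$ is a tile of $\ZN$.
\item[(4)] $m\mid N$, and $A$ is a complete residue system modulo $m$.
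\end{itemize}
\end{theorem}

The implications from (1) to (3) and to (2) go back to Coven and Meyerowitz \cite{cm} and to \L aba \cite{l}. \L aba and Meyerowitz observed $(3)\Rightarrow(4)$ in comments on \cite{t2}; it follows from Tijdeman's dilation theorem \cite{tij}. We reprove these parts in a few lines. The difficulty lies in showing that spectral sets satisfy the other statements. For $N=pqr$, Shi does this by a case analysis based on the structure of vanishing sums of roots of unity \cite{ll}.

The simplest earlier proof that we know is that of Tan and Zhang \cite{tz}, to whom the general square-free case is due. They project away each odd prime $p\nmid m$, and finish by counting and parity. To justify the projection, they divide the character matrix into blocks along both rows and columns. A comparison of coefficients over a cyclotomic field shows that $p$ Gram matrices have the same off-diagonal blocks. A rigidity lemma for block matrices, proved by $p$-adic induction, then shows that these blocks vanish.

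We keep their plan, and their idea of setting a quadratic relation against divisibility by $p$. What is new is the proof of the main step, Lemma \ref{key}, which replaces \cite[Lemmas 2.1, 2.2 and Theorem 2.3]{tz}. We write Parseval's identity at two points chosen so that each term is either zero or a product of two of the numbers that ought to vanish. The greatest common divisor $g$ of these numbers then satisfies $p\mid g$ and $g^2\mid mg$, which forces $g=0$. No block decomposition, Gram matrix, coefficient comparison or $p$-adic induction is needed, and the group never changes. The only fact about roots of unity that we use is the irreducibility of $\Phi_N$.

Section \ref{sec:prelim} collects standard facts and shows that (4) is equivalent to (1) and implies (2) and (3). Section \ref{sec:tile} proves $(3)\Rightarrow(4)$, and Section \ref{sec:spec} proves $(2)\Rightarrow(4)$. Section \ref{sec:general}, which is not needed for Theorem \ref{main}, shows that the new argument also works when $N$ is not square-free.

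\section{Preliminaries}\label{sec:prelim}
Put $\omega=e^{2\pi i/N}$ and $R=\Z[\omega]$.

\subsection{Spectral sets in $\ZN$}
Let $A,B\subset\ZN$ both have $m$ elements, and put
$$
f(x)=B(\omega^x)=\sum_{b\in B}\omega^{bx}\in R\qquad(x\in\ZN).
$$
We call $(A,B)$ a \emph{spectral pair} if the square matrix $(\omega^{ab})_{a\in A,\,b\in B}$ has orthogonal columns or, equivalently, orthogonal rows. Thus $A$ is spectral exactly when such a $B$ exists. The vectors $e_x=(\omega^{bx})_{b\in B}$ satisfy $\langle e_x,e_y\rangle=f(x-y)$, so $(A,B)$ is a spectral pair if and only if
\begin{equation}\label{orth}
f(a-a')=0\quad\text{for all distinct }a,a'\in A.
\end{equation}
In that case the vectors $e_c/\sqrt m$, $c\in A$, form an orthonormal basis of $\mathbb{C}^B$, and Parseval's identity reads
\begin{equation}\label{parseval}
m\,f(x-y)=\sum_{c\in A}f(x-c)\,f(c-y)\qquad(x,y\in\ZN).
\end{equation}

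\subsection{Values of mask polynomials}
Write $x\sim y$ if $\gcd(x,N)=\gcd(y,N)$. For square-free $N$, this says that $x$ and $y$ are divisible by the same prime factors of $N$.

\begin{lemma}\label{galois}
If $x\sim y$, then some automorphism of $R$ sends $f(x)$ to $f(y)$. Hence, for every integer $h$, including $h=0$, we have $f(x)\in hR$ if and only if $f(y)\in hR$.
\end{lemma}
\begin{proof}
We have $y=ux$ for a unit $u$ of $\ZN$. Take the automorphism $\omega\mapsto\omega^u$.
\end{proof}

The ring $R$ has the $\Z$-basis $1,\omega,\dots,\omega^{\varphi(N)-1}$. The \emph{content} of a family of elements of $R$ is the greatest common divisor $g\ge0$ of all their coordinates in this basis. The family lies in $hR$ if and only if $h\mid g$. In particular, $g=0$ if and only if every member is zero.

\subsection{Complete residue systems}
\begin{lemma}\label{easy}
In Theorem \ref{main}, statement (4) is equivalent to (1) and implies (2) and (3).
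\end{lemma}
\begin{proof}
Suppose $m\mid N$. The remainder of $A(X)$ modulo $X^m-1$ counts the elements of $A$ in each class modulo $m$, and takes the value $m$ at $X=1$. So $A$ is a complete residue system if and only if $1+X+\dots+X^{m-1}$ divides $A(X)$, that is,
\begin{equation}\label{cyc}
\Phi_d(X)\mid A(X)\quad\text{for all }d\mid m,\ d>1.
\end{equation}
Since $N$ is square-free, $S_A$ consists of primes, and each $p\in S_A$ divides $m$ because $\Phi_p(1)=p$. If (4) holds, then \eqref{cyc} shows that $S_A$ is the set of all prime factors of $m$, and gives $\Ta$ and $\Tb$. Conversely, $\Ta$ says that $m=\prod_{p\in S_A}p$, so $m\mid N$, and then $\Tb$ is \eqref{cyc}.

Finally, if (4) holds, then $A\oplus m\ZN=\ZN$, and for $B=(N/m)\ZN$ the matrix $(\omega^{ab})$ is the Fourier matrix of $\Z_m$.
\end{proof}

\section{Tiles in $\ZN$ $\Rightarrow$ $\Ta+\Tb$}\label{sec:tile}
The next lemma is Tijdeman's \cite{tij}, with the proof of Coven and Meyerowitz \cite[Lemma 3.1]{cm}.

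\begin{lemma}\label{tijdeman}
If $A\oplus T=\ZN$ and $p$ is a prime not dividing $m=\sharp A$, then $\sharp(pA)=m$ and $pA\oplus T=\ZN$.
\end{lemma}
\begin{proof}
In $\Z[X]/(X^N-1)$, put $J=1+X+\dots+X^{N-1}$. Then $A(X)T(X)=J$ and $A(X)J=mJ$, so
$$
A(X^p)T(X)\equiv A(X)^pT(X)=m^{p-1}J\equiv J\pmod p.
$$
The $N$ coefficients of $A(X^p)T(X)$ are therefore positive integers. Their sum is $m\cdot\sharp T=N$, so each equals $1$. Thus every element of $\ZN$ is $pa+t$ for exactly one pair $(a,t)\in A\times T$.
\end{proof}

\begin{proof}[Proof of $(3)\Rightarrow(4)$]
The size $m$ of a tile divides $N$, and $N/m$ is coprime to $m$ because $N$ is square-free. Applying Lemma \ref{tijdeman} to the prime factors of $N/m$ in turn, we find that multiplication by $N/m$ is injective on $A$. This means that the $m$ elements of $A$ are distinct modulo $m$.
\end{proof}

\section{Spectral sets in $\ZN$ $\Rightarrow$ $\Ta+\Tb$}\label{sec:spec}
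Here $N$ is square-free. The main step is the spectral counterpart of Lemma \ref{tijdeman}. Its statement is the square-free case of \cite[Theorem 2.3]{tz}, phrased as a dilation.

\begin{lemma}\label{key}
Let $(A,B)$ be a spectral pair of size $m$ in $\ZN$, and let $p$ be an odd prime factor of $N$ not dividing $m$. Then $f(p(a-a'))=0$ for all distinct $a,a'\in A$. Hence $(pA,B)$ is a spectral pair of size $m$.
\end{lemma}
\begin{proof}
Let $g$ be the content of the numbers $f(p(a-a'))$, where $a,a'\in A$ are distinct. Since $f(p(a-a'))\equiv f(a-a')^p=0$ modulo $pR$, we have $p\mid g$. We claim that
\begin{equation}\label{claim}
m\,f(p(a-a'))\in g^2R\quad\text{for all distinct }a,a'\in A.
\end{equation}
This gives $g^2\mid mg$. As $p\mid g$ and $p\nmid m$, it follows that $g=0$, which is the first assertion. The second follows from \eqref{orth} and $f(0)=m\ne0$.

If $a\equiv a'\pmod p$, then $p(a-a')\sim a-a'$, and the left side of \eqref{claim} is zero by Lemma \ref{galois}. Otherwise, since $p\ge3$, there is a residue $t$ modulo $p$ different from those of $a$ and $a'$. Define $x,y\in\ZN$ by
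$$
x\equiv a,\quad y\equiv a'\pmod{N/p},\qquad\quad x\equiv y\equiv t\pmod p.
$$
We apply Lemma \ref{galois} to each term $f(x-c)f(c-y)$ of \eqref{parseval}.
\begin{itemize}
\item If $c\equiv t\pmod p$, then $c\ne a,a'$, and $x-c\sim p(a-c)$ and $c-y\sim p(c-a')$. Both factors lie in $gR$.
\item If $c\not\equiv t\pmod p$, we use that $c\not\equiv a$ or $c\not\equiv a'\pmod p$. In the first case $x-c\sim a-c$, so $f(x-c)=0$ by \eqref{orth}. In the second case $c-y\sim c-a'$, so $f(c-y)=0$.
\end{itemize}
Hence $m\,f(x-y)\in g^2R$. Since $x-y\sim p(a-a')$, Lemma \ref{galois} gives \eqref{claim}.
\end{proof}

We conclude by counting, as in \cite[Proposition 3.1]{tz}.

\begin{proof}[Proof of $(2)\Rightarrow(4)$]
Let $(A,B)$ be a spectral pair, let $d=\gcd(m,N)$, and let $n$ be the product of the odd primes that divide $N$ but not $m$. Either $N=dn$, or $N=2dn$ and $m$ is odd. Applying Lemma \ref{key} to the prime factors of $n$ in turn gives $f(n(a-a'))=0$ for all distinct $a,a'\in A$.

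On the other hand, $f$ has no zero among the multiples of $dn$. Indeed $f(0)=m$, and if $N=2dn$, then $f(N/2)$ is a sum of an odd number of terms $\pm1$. So the elements of $A$ are distinct modulo $d$, and $m\le d$. Since $d\mid m$, we get $m=d$, and (4) follows.
\end{proof}

Together with Lemma \ref{easy} and Section \ref{sec:tile}, this proves Theorem \ref{main}.

\section{Dilations in arbitrary cyclic groups}\label{sec:general}
The projection theorem of \cite{tz} assumes that $p^2\nmid N$. The proof of Lemma \ref{key} does not need this, provided that the third residue is chosen at the first $p$-adic digit where $a$ and $a'$ differ. We have not found the two statements below in the literature.

\begin{proposition}\label{general}
Let $N\ge1$ be arbitrary. If $(A,B)$ is a spectral pair of size $m$ in $\ZN$ and $p\nmid m$ is an odd prime, then $(pA,B)$ is a spectral pair of size $m$.
\end{proposition}
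\begin{proof}
Write $N=p^kM$ with $p\nmid M$, and let $v(z)$ be the exponent of $p$ in $\gcd(z,N)$. Let $g$ be the content of the numbers $f(p^j(a-a'))$, where $j\ge1$ and $a,a'\in A$ are distinct. As before $p\mid g$, and it suffices to show that $mf(u)\in g^2R$ for each $u=p^j(a-a')$.

Put $s=v(a-a')$. If $s=k$, then $u\sim a-a'$ and $f(u)=0$. If $s<k$, define $x,y$ by
$$
x\equiv a,\quad y\equiv a'\pmod M,\qquad\quad x\equiv 2a-a',\quad y\equiv x-u\pmod{p^k}.
$$
Then $x-y\sim u$ and $x\equiv y\pmod{p^{s+1}}$. Since $p$ is odd, $a,a',x$ are congruent modulo $p^s$ and pairwise incongruent modulo $p^{s+1}$. Let $c\in A$.
\begin{itemize}
\item If $c\equiv x\pmod{p^{s+1}}$, then $v(a-c)=v(c-a')=s$, while $v(x-c)$ and $v(c-y)$ exceed $s$. So $x-c\sim p^i(a-c)$ and $c-y\sim p^{i'}(c-a')$ for some $i,i'\ge1$, and $f(x-c)f(c-y)\in g^2R$.
\item Otherwise, suppose first that $c\not\equiv a\pmod{p^{s+1}}$. Then $v(x-c)$ and $v(a-c)$ are at most $s$, and they are equal because $x\equiv a\pmod{p^s}$. So $x-c\sim a-c$ and $f(x-c)=0$. In the remaining case $c\not\equiv a'\pmod{p^{s+1}}$, and likewise $f(c-y)=0$.
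\end{itemize}
Now \eqref{parseval} and Lemma \ref{galois} give $mf(u)\in g^2R$.
\end{proof}

\begin{corollary}
Let $A\subset\ZN$ be a spectral set of size $m$, and suppose that $d=\gcd(m,N)$ is coprime to $N/d$. Then $m=d$ and $A\oplus m\ZN=\ZN$. In particular, a spectral set whose size is coprime to $N$ is a single point.
\end{corollary}
\begin{proof}
Write $N/d=2^kn$ with $n$ odd; this number is coprime to $m$. Suppose that distinct $a,a'\in A$ are congruent modulo $d$, and put $u=n(a-a')$. Then $2^ku=0$, and $f(u)=0$ by Proposition \ref{general}. If $k=0$, this contradicts $f(0)=m$. If $k\ge1$, then $m=f(2^ku)\equiv f(u)^{2^k}=0$ modulo $2R$, although $m$ is odd. So the elements of $A$ are distinct modulo $d$, and $d\mid m$ gives $m=d$.
\end{proof}

\end{document}
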